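\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cF}{\mathcal{F}}

\title{Sensitivity of the Hermite rank to estimated location and scale:\\ sharp conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bai and Taqqu showed how the limit theorems for a function $G$ of a long-memory Gaussian sequence respond to a vanishing shift, assuming more than finite variance, and to centering by the sample mean, assuming that $G$ is a polynomial. We remove both assumptions, add a change of scale, cover every Hurst index in $(1/2,1)$, and prove convergence in $D[0,1]$. Location and scale may be estimated by statistics that are Lipschitz for the root mean square distance, with no regularity required of $G$. In the central and non-central limit cases we find necessary and sufficient conditions on the tails of $G$. We also show that the Lipschitz condition cannot be replaced by a weaker modulus of continuity.

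\medskip\noindent
\textbf{Key words:} Long memory; Hermite rank; reduction principle; estimated parameters; heat polynomials.\\
\textbf{2020 AMS Classification:} 60F17, 60G15, 62M10.
\end{abstract}

\section{Introduction}

Let $\{Y(n)\}$ be a stationary Gaussian sequence with mean $0$, variance $1$ and covariance $r(n)$. It has \emph{long memory}, with \emph{Hurst index} $H\in(1/2,1)$, if for some $\kappa>0$
\begin{equation}\label{eq:LM}
r(n)\sim\kappa n^{2H-2},\qquad n\to\infty.
\end{equation}
The partial sums of $G(Y(n))$ are then governed by the Hermite rank of $G$. To define it, let $Z$ be a standard Gaussian variable with law $\gamma$ and density $\phi$, and let $H_m=(-1)^m\phi^{(m)}/\phi$ be the Hermite polynomials.

\begin{Def}
Let $G$ be a Borel function in $L^p(\gamma)$ for some $p>1$. Its \emph{Hermite coefficients} are $c_m=\E[G(Z)H_m(Z)]/m!$, $m\ge0$, and its \emph{Hermite rank} is $k=\inf\{m\ge1:c_m\ne0\}$.
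\end{Def}

For $m\ge0$ and $t\in[0,1]$, put
\[
V_{N,m}(t)=\sum_{n=1}^{[Nt]}H_m(Y(n)),\qquad
d_{N,m}=\begin{cases}N^{1+m(H-1)},&m(2-2H)<1,\\ (N\log N)^{1/2},&m(2-2H)=1,\\ N^{1/2},&m(2-2H)>1.\end{cases}
\]
We write $\Rightarrow$ for weak convergence in $D[0,1]$. The following theorem goes back to Dobrushin and Major \cite{DM}, Taqqu \cite{T79} and Breuer and Major \cite{BM}. For the joint convergence see \cite{BT13} and \cite{NR}. Tightness in the central limit case under finite variance alone was proved recently by Milesis and Zheng \cite{MZ} and by Ben Hariz \cite{BH}, after \cite{NN} and \cite{MPZ}.

\begin{Thm}\label{Thm:known}
Assume \eqref{eq:LM}. Then $V_{N,m}/d_{N,m}\Rightarrow Z_m$, where $Z_0(t)=t$.

If $m\ge1$ and $m(2-2H)<1$, then $Z_m$ is a multiple of the Hermite process of order $m$. These indices converge jointly, and their limits are driven by one Brownian motion. If $m(2-2H)\ge1$, then $Z_m$ is a multiple of a Brownian motion. These indices converge jointly with $m=1,2$, and each Brownian limit is independent of the rest of this family.

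If $G\in L^2(\gamma)$ has $c_0=0$ and rank $k$, then, jointly with the indices $m=1,2$,
\[
\frac1{d_{N,k}}\sum_{n=1}^{[Nt]}G(Y(n))\Rightarrow L_G(t):=
\begin{cases}\sum_{m\ge k}c_mZ_m(t),&H<1-\frac1{2k}\quad\text{(central limit case)},\\
c_kZ_k(t),&H=1-\frac1{2k}\quad\text{(boundary case)},\\
c_kZ_k(t),&H>1-\frac1{2k}\quad\text{(non-central limit case)}.\end{cases}
\]
\end{Thm}

Bai and Taqqu \cite{BT} showed that an arbitrarily small shift destroys a rank $k\ge2$, and studied the effect on Theorem \ref{Thm:known}. Their Theorem 3.1 gives the finite-dimensional limits of the centered sums of $G(Y(n)+x_N)$ for deterministic $x_N\to0$. It excludes the boundary case and assumes that $G(\cdot\pm M)\in L^2(\gamma)$ for some $M>0$. Their Theorem 3.4 subtracts the sample mean instead, for polynomial $G$. A shift that depends on the data is harder to handle, because the sum is in general not continuous in the shift. We prove the following.
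\begin{enumerate}
\item A reduction principle holds for $\sum G(x_N+y_NY(n))$ when $x_N,y_N$ are Lipschitz functions of the data. Its remainder has the same order as a sum of independent copies of $G(Z)$ (Theorem \ref{Thm:red}). It fails under any weaker modulus of continuity (Theorem \ref{Thm:counter}).
\item Theorem 3.1 of \cite{BT} holds in $D[0,1]$ for every $G\in L^2(\gamma)$. It extends to the boundary case and to changes of scale, where new limits appear (Theorem \ref{Thm:det}).
\item Centering by the sample mean, and studentizing, are allowed for every $G\in L^2(\gamma)$. For centering, finite variance is necessary in the central limit case, and in the non-central limit case the exact condition is $\PP(|G(Z)|>u)=o(u^{-1/H_G})$, where $H_G=1+k(H-1)$ (Theorems \ref{Thm:est} and \ref{Thm:stud}).
\end{enumerate}

Estimated parameters under long memory have been studied by Beran and Ghosh \cite{BG} for tests of normality, and by Ho \cite{Ho} and Kulik \cite{Ku} for functionals and empirical processes of linear sequences, which need not be Gaussian. We know of no earlier result of this kind for an arbitrary $G\in L^2(\gamma)$. Without perturbation, Hermite limits for $G\notin L^2(\gamma)$ were obtained by Sly and Heyde \cite{SH} for regularly varying tails, and by Ben Hariz and Bouzebda for $G\in L^p(\gamma)$ with $p>1/H_G$ (see \cite[Section 2]{BH}). Our estimates for the unperturbed sequence follow the scheme of \cite{MZ}: a truncation that preserves the rank, diagram bounds, and a maximal inequality for adjacent blocks. The main new step, Lemma \ref{Lem:compare}, transfers such estimates to the perturbed sequence.

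The results are stated in Sections \ref{Sec:affine}--\ref{Sec:near}. Section \ref{Sec:aux} contains the moment estimates, and Section \ref{Sec:proof} the proofs of the theorems.

We write $a_N\ll b_N$ if $a_N/b_N\to0$. For a process, $\|\cdot\|$ is the supremum over $t\in[0,1]$. The norm in $L^s(\gamma)$ or $L^s(\PP)$ is $\|\cdot\|_s$. Positive constants $c,C$ may change from line to line.

\section{How an affine transformation moves the Hermite coefficients}\label{Sec:affine}

The law of $x+yZ$ has density $w_{x,y}(z)=\phi((z-x)/y)/(y\phi(z))$ with respect to $\gamma$. For each $s<\infty$, this density is bounded in $L^s(\gamma)$ when $(x,y)$ is close enough to $(0,1)$. So for $G\in L^p(\gamma)$, $p>1$, the coefficients
\begin{equation}\label{eq:cm}
c_m(x,y)=\frac1{m!}\E[G(x+yZ)H_m(Z)]=\frac1{m!}\int G(z)H_m\Big(\frac{z-x}y\Big)w_{x,y}(z)\gamma(dz)
\end{equation}
are defined near $(0,1)$. Put
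\[
v=y^2-1,\qquad \rho=(x^2+|v|)^{1/2},
\]
and write $v_N,\rho_N$ for their values at $(x_N,y_N)$. The \emph{heat polynomials} $P_j$ of \cite{RW} are defined by $\sum_jP_j(x,v)s^j/j!=e^{sx+s^2v/2}$. Thus $P_2=x^2+v$ and $P_j(x,0)=x^j$.

\begin{Pro}\label{Pro:heat}
Let $G\in L^p(\gamma)$, $p>1$. There are $\rho_0,C>0$, depending only on $p$, such that for $\rho\le\rho_0$
\begin{equation}\label{eq:series}
c_m(x,y)=y^m\sum_{j\ge m}\binom jmc_jP_{j-m}(x,v),
\end{equation}
and the $j$th term is bounded by $C^j\rho^{j-m}\|G\|_p$. Hence, if $c_0=0$ and $G$ has rank $k$,
\begin{equation}\label{eq:lead}
c_m(x,y)=\binom kmc_kP_{k-m}(x,v)+O(\rho^{k-m+1}),\qquad0\le m\le k.
\end{equation}
If moreover $k\ge2$, then for small $\rho$
\begin{equation}\label{eq:sturm}
|c_1(x,y)|+\rho|c_2(x,y)|\ge c\rho^{k-1}.
\end{equation}
\end{Pro}

\begin{proof}
For $G=H_j$, \eqref{eq:series} follows from $e^{s(x+yz)-s^2/2}=e^{sx+s^2v/2}e^{syz-s^2y^2/2}$. H\"older's inequality and hypercontractivity give $|c_j|\le C^j\|G\|_p/\sqrt{j!}$. Also
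\[
|P_i(x,v)|\le\E(|x|+|v|^{1/2}Z)^i\le\rho^i\,\E(1+Z^2)^{i/2}\le(C\rho)^i\sqrt{i!}.
\]
This bounds the terms. Both sides of \eqref{eq:series} are therefore continuous on $L^p(\gamma)$, where polynomials are dense.

The recurrence $P_{j+1}=xP_j+jvP_{j-1}$ shows that $P_{k-1}$ and $P_{k-2}$ have no common zero on the compact set $x^2+|v|=1$. Since $P_j(\lambda x,\lambda^2v)=\lambda^jP_j(x,v)$, \eqref{eq:lead} implies \eqref{eq:sturm}.
\end{proof}

\begin{Rem}
By \eqref{eq:sturm}, every small nontrivial affine perturbation has rank $1$ or $2$. So points of rank at least $3$ are isolated, which complements \cite[Theorem 2.5]{BT}. This is an instance of Sturm's description of multiple zeros of solutions of the heat equation; see \cite{An}.
\end{Rem}

\section{A reduction principle with estimated parameters}\label{Sec:red}

In this section we assume only that, for some integer $q\ge2$,
\begin{equation}\label{eq:q}
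\sum_{n\in\Z}|r(n)|^q<\infty.
\end{equation}
Let $\bY=(Y(1),\dots,Y(N))$, and equip $\R^N$ with the root mean square distance
\[
\mathrm{dist}_N(z,z')=\Big(\frac1N\sum_{n=1}^N(z_n-z_n')^2\Big)^{1/2}.
\]

\begin{Def}
A sequence $(x_N,y_N)$ of Borel functions of $\bY$ is \emph{admissible} if it tends to $(0,1)$ in probability, and there are Borel sets $\Omega_N\subset\R^N$, with $\PP(\bY\in\Omega_N)\to1$, on which $x_N$ and $y_N$ are Lipschitz for $\mathrm{dist}_N$ with constant at most $N^{o(1)}$.
\end{Def}

Deterministic sequences tending to $(0,1)$ are admissible. The sample mean and standard deviation,
\[
\bar Y_N=\frac1N\sum_{n=1}^NY(n),\qquad s_N=\Big(\frac1N\sum_{n=1}^N(Y(n)-\bar Y_N)^2\Big)^{1/2},
\]
are $1$-Lipschitz. Hence $(-\bar Y_N,1)$ and $(-\bar Y_N/s_N,1/s_N)$ are admissible. One may equally use a symmetrically trimmed mean for the location, and the normalized mean absolute deviation or Gini mean difference for the scale. We do not treat the sample median.

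Define the remainder
\begin{equation}\label{eq:R}
R_N(t)=\sum_{n=1}^{[Nt]}G(x_N+y_NY(n))-\sum_{m=0}^{q-1}c_m(x_N,y_N)V_{N,m}(t).
\end{equation}
Here the functions \eqref{eq:cm} are evaluated at a random point, at which they are defined with probability tending to one. Let $R_N^0$ be the remainder for $(x_N,y_N)=(0,1)$.

\begin{Thm}[Reduction principle]\label{Thm:red}
Assume \eqref{eq:q} and let $G\in L^p(\gamma)$ for some $p>1$. Let $(x_N,y_N)$ be admissible, with $\rho_N^2=O_P(1/\log N)$.
\begin{enumerate}[(a)]
\item If $G\in L^2(\gamma)$, then $\|R_N-R_N^0\|=o_P(N^{1/2})$.
\item Let $d_N\gg N^{1/2}$ be nondecreasing, with $\limsup d_{2N}/d_N<2$. Then $\|R_N\|=o_P(d_N)$ if and only if
\begin{equation}\label{eq:KF}
N\,\E\min\big(1,G(Z)^2/d_N^2\big)\to0.
\end{equation}
\item $\|R_N\|=O_P(N^{1/2})$ if and only if $G\in L^2(\gamma)$.
\end{enumerate}
\end{Thm}

Condition \eqref{eq:KF} is the classical criterion for a suitably centered sum of $N$ independent copies of $G(Z)$ to be $o_P(d_N)$. The next theorem shows that no rate of convergence can replace the Lipschitz condition, and that H\"older continuity of every order below $1$ is not enough.

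\begin{Thm}[Sharpness of the Lipschitz condition]\label{Thm:counter}
Assume \eqref{eq:q}. Let $k\ge1$, and let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\psi(u)/u\to\infty$ as $u\downarrow0$. There are a bounded $G$, with $c_0=0$ and rank $k$, and functions $x_N:\R^N\to[-2^{-N},2^{-N}]$, such that
\[
|x_N(z)-x_N(z')|\le\psi(\mathrm{dist}_N(z,z'))
\quad\text{and}\quad
\PP\Big(\sum_{n=1}^NG(Y(n)+x_N(\bY))=N\Big)\to1.
\]
\end{Thm}

\section{Limit theorems near a higher order rank}\label{Sec:near}

We now assume \eqref{eq:LM}, and let $q$ be the least integer with $q(2-2H)>1$. Throughout the section $G$ has $c_0=0$ and rank $k$. Put
\[
\widetilde S_N(t)=\sum_{n=1}^{[Nt]}G(x_N+y_NY(n)).
\]
We begin with deterministic perturbations and the centered sums $S_N=\widetilde S_N-\E\widetilde S_N$.

\begin{Thm}[Deterministic shift and scaling]\label{Thm:det}
Let $G\in L^2(\gamma)$ and $k\ge2$. Let $(x_N,y_N)\to(0,1)$ be deterministic. If $H\le3/4$, assume also that $y_N\le1+C/\log N$.
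\begin{enumerate}[(a)]
\item Suppose that $H>1-\frac1{2k}$ and $(N^{1-H}x_N,N^{2-2H}v_N)\to(a,b)\in\R^2$. Then
\[
N^{-H_G}S_N\Rightarrow c_k\sum_{m=1}^k\binom kmP_{k-m}(a,b)Z_m.
\]
\item Suppose that $H\le1-\frac1{2k}$ or that $\rho_N\gg N^{H-1}$. Put
\[
A_{N,m}=(c_m(x_N,y_N)-c_m)d_{N,m},\qquad D_N=d_{N,k}+|A_{N,1}|+|A_{N,2}|.
\]
If $(d_{N,k},A_{N,1},A_{N,2})/D_N\to(\beta_0,\beta_1,\beta_2)$, then
\[
D_N^{-1}S_N\Rightarrow\beta_0L_G+\beta_1Z_1+\beta_2Z_2.
\]
\end{enumerate}
\end{Thm}

Both parts also hold along subsequences, and every subsequence has a further one to which (a) or (b) applies. For $k=1$, \eqref{eq:slow} below gives $N^{-H}S_N\Rightarrow c_1Z_1$ whenever $(x_N,y_N)\to(0,1)$. The non-centered sum is obtained by adding $[Nt]c_0(x_N,y_N)$, which is described by \eqref{eq:lead}.

\begin{Rem}
For a pure shift, \eqref{eq:lead} gives $A_{N,1}\sim kc_kx_N^{k-1}N^H$ and $\beta_2=0$. The transition from $L_G$ to $Z_1$ occurs when $|x_N|^{k-1}$ has order $d_{N,k}N^{-H}$. This recovers the thresholds of \cite[Theorem 3.1]{BT}. In the boundary case the threshold is $N^{-1/(2k)}(\log N)^{1/(2k-2)}$.

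With scaling, $Z_2$ can dominate. For $G=H_3$ and $x^2+y^2=1$, one has $c_1(x,y)=0$ and $c_2(x,y)=3xy^2$. On this circle, if $3/4<H<5/6$ and $|x_N|\gg N^{3/2-2H}$, the Brownian limit turns into a Rosenblatt process.
\end{Rem}

\begin{Rem}
Some restriction on $y_N$ is needed when $H\le3/4$. Let $G$ be $e^{z^2/4}/(1+z^2)$ minus its mean, $x_N=0$ and $y_N^2=1+(\log N)^{-1/2}$. By symmetry, $D_N=O((N\log N)^{1/2})$. But by \cite{Be}, $\max_{n\le N}Y(n)^2\ge2\log N-2\log\log N$ with probability tending to one. The largest summand is then of larger order than $D_N$.
\end{Rem}

We turn to perturbations that depend on the data.

\begin{Thm}[Estimated shift and scaling]\label{Thm:est}
Let $G\in L^p(\gamma)$ for some $p>1$, and $k\ge1$. Let $(x_N,y_N)$ be admissible, with $\rho_N=O_P(N^{H-1})$.

\smallskip\noindent $\bullet$ Central limit case, $H<1-\frac1{2k}$. If $G\in L^2(\gamma)$, then $N^{-1/2}\widetilde S_N\Rightarrow L_G$. Otherwise $N^{-1/2}\widetilde S_N$ is not tight in $D[0,1]$.

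\smallskip\noindent $\bullet$ Boundary case, $H=1-\frac1{2k}$. If \eqref{eq:KF} holds with $d_N=(N\log N)^{1/2}$, in particular if $G\in L^2(\gamma)$, then $(N\log N)^{-1/2}\widetilde S_N\Rightarrow c_kZ_k$.

\smallskip\noindent $\bullet$ Non-central limit case, $H>1-\frac1{2k}$. Suppose that $(N^{1-H}x_N,N^{2-2H}v_N)$ converges in law to a random vector $(a,b)$, jointly with $V_{N,m}/d_{N,m}$, $m\le k$. Then
\begin{equation}\label{eq:nclt}
N^{-H_G}\widetilde S_N\Rightarrow c_k\sum_{m=0}^k\binom kmP_{k-m}(a,b)Z_m
\end{equation}
if and only if $\PP(|G(Z)|>u)=o(u^{-1/H_G})$ as $u\to\infty$.
\end{Thm}

\begin{Rem}
The theorem applies to $\sum G(Y(n)-\bar Y_N)$ for every $H$, with $(a,b)=(-Z_1(1),0)$. The limit \eqref{eq:nclt} becomes
\[
c_k\sum_{m=0}^k\binom km(-Z_1(1))^{k-m}Z_m(t).
\]
So the limit in \cite[Theorem 3.4]{BT} should be read with random coefficients and with a term linear in $t$. Indeed, for $G(z)=z$ the sum vanishes at $t=1$.
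\end{Rem}

\begin{Thm}[Studentization]\label{Thm:stud}
Let $\widetilde S_N(t)=\sum_{n=1}^{[Nt]}G((Y(n)-\bar Y_N)/s_N)$.
\begin{enumerate}[(a)]
\item If $H>3/4$, then Theorem \ref{Thm:est} applies, with $(a,b)=(-Z_1(1),\,Z_1(1)^2-Z_2(1))$.
\item If $H\le3/4$ and $G\in L^2(\gamma)$, then $\widetilde S_N/d_{N,k}\Rightarrow L_G$ for $k\ge3$, and $\widetilde S_N(t)/d_{N,k}\Rightarrow L_G(t)-c_ktZ_k(1)$ for $k=1,2$.
\end{enumerate}
\end{Thm}

\begin{Rem}
At $t=1$ the studentized sums of $H_1$ and $H_2$ vanish identically, so these terms can be removed from $G$. Hence for $H<5/6$ and every $G\in L^2(\gamma)$ with $c_0=0$, the variable $N^{-1/2}\widetilde S_N(1)$ is asymptotically centered normal, with variance $\sum_{m\ge3}m!c_m^2\sum_nr(n)^m$. For tests of normality, this effect of estimation goes back to \cite{BG}.
\end{Rem}

\section{Auxiliary results}\label{Sec:aux}

Assume \eqref{eq:q}, fix $p\in(1,2]$ with conjugate exponent $p'$, and let $N$ be large. Put
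\[
\epsilon=N^{-1/(3q)},\qquad T=(8p'\log N)^{1/2}.
\]
Write $Y(n)=\langle e_n,\omega\rangle$ for $n\le N$, where $\omega$ is a standard Gaussian vector in $\R^N$ and $\langle e_n,e_{n'}\rangle=r(n-n')$. Let $\xi,\zeta$ be functions of $\omega$ that are bounded by $\epsilon$ and are $\epsilon$-Lipschitz for the Euclidean distance. Set
\[
X(n)=\xi+(1+\zeta)Y(n).
\]
Let $\cF_N$ be the class of Borel functions $f$ that vanish outside $[-T,T]$ and satisfy $\|f\|_2\le1$ and $|f|\le N^{1/2}$. Let $\cF_N(K)$ consist of those that are orthogonal in $L^2(\gamma)$ to all polynomials of degree less than $K$. The estimates below are uniform in $f$, $\xi$ and $\zeta$.

We use two standard tools. The first is hypercontractivity \cite[Chapter 5]{Ja}. A polynomial of degree $m$ in Gaussian variables satisfies $\|\cdot\|_s\le(s-1)^{m/2}\|\cdot\|_2$ for $s\ge2$, and for Borel sets $B$,
\begin{equation}\label{eq:hyper}
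\PP(Y(n)\in B,\,Y(n')\in B)\le\gamma(B)^{2/(1+|r(n-n')|)}.
\end{equation}
The second is a consequence of \cite[Theorem 10.1]{Bi}. Suppose that $U_0=0$, $\E U_N^4\le M^4$ and, for some $\beta>1$,
\begin{equation}\label{eq:bill}
\E(U_j-U_i)^2(U_l-U_j)^2\le M^4\Big(\frac{l-i}N\Big)^\beta,\qquad0\le i\le j\le l\le N.
\end{equation}
Then $\PP(\max_j|U_j|>\lambda M)\le C_\beta\lambda^{-4}$.

By H\"older's inequality, $\sum_{|n|\le\ell}|r(n)|\le C\ell^{1-1/q}$. So the two tools give
\begin{equation}\label{eq:V}
\|V_{N,m}\|=O_P(N^{1-1/(2q)})\quad(m\ge1),\qquad\|V_{N,m}\|=O_P(N^{1/2})\quad(m\ge q).
\end{equation}

The first lemma concerns the unperturbed sequence. It is a variant of the diagram bounds in \cite{T77,BS,MZ}, and we prove it in the form we need.

\begin{Lem}\label{Lem:diagram}
There is an integer $h$ with the following property. Let $f\in\cF_N(3q)$, and let $I$ lie in an interval of $\ell\le N$ integers and in one residue class modulo $h$. Then
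\[
\sum_{\bn\in I^4}\Big|\E\prod_{i=1}^4f(Y(n_i))\Big|\le CN\ell,
\]
and the terms in which no index occurs more than twice add up to at most $CN^{1/q}\ell^{2-1/q}$.
\end{Lem}

\begin{proof}
Choose $h$ so that $|r(n)|\le\delta:=1/(12q)$ for $|n|\ge h$. H\"older's inequality with exponents $1+1/(2q)$ and $2q+1$ gives, for inner products in $L^2(\gamma)$,
\[
|\langle f^j,H_m\rangle|\le B_j(2q)^{m/2}\sqrt{m!},\qquad B_1=1,\quad B_2=N^{1/(2q)},\quad B_3=N.
\]
When $m=0$ we can take $B_2=1$.

Terms with four equal indices contribute at most $\ell\|f\|_4^4\le N\ell$. Any other term is $\E\prod_if_i(Y(n_i))$ with distinct $n_i$, where $(f_i)$ is one of
\[
(f,f,f,f),\qquad(f^2,f,f),\qquad(f^2,f^2),\qquad(f^3,f).
\]
The diagram formula states that
\[
\E\prod_if_i(Y(n_i))=\sum_{(m_{ij})}\ \prod_{i<j}\frac{r(n_i-n_j)^{m_{ij}}}{m_{ij}!}\prod_i\langle f_i,H_{m_i}\rangle,
\]
where $m_{ij}=m_{ji}\ge0$ and $m_i=\sum_{j\ne i}m_{ij}$. Let $M=\sum_{i<j}m_{ij}$. The multinomial theorem gives $\prod_i\sqrt{m_i!}\le3^M\prod_{i<j}m_{ij}!$. Since $3\delta<1$, this justifies extending the formula from polynomials to $L^4(\gamma)$. It also bounds each term by $B(6q)^M\prod|r(n_i-n_j)|^{m_{ij}}$, where $B$ is the product of the relevant $B_j$.

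Join $i$ and $j$ by an edge if $m_{ij}\ge1$, and call the edge heavy if $m_{ij}\ge q$. In a nonzero term, each vertex carrying $f$ has $m_i\ge3q$, so it meets a heavy edge. We sum over the $n_i$ along a spanning forest. Each component contributes $\ell$, each heavy edge contributes $C$, and each other edge contributes $C\ell^{1-1/q}$. The unused correlations contribute at most $\delta^{M-3q}$.

In the first three cases the heavy edges leave at most two components. If all vertices carrying $f^2$ are isolated, then $B=1$ and we obtain $C2^{-M}\ell^2$. Otherwise there is a spanning tree with at most one edge that is not heavy, and we obtain $C2^{-M}N^{1/q}\ell^{2-1/q}$. In the last case we obtain $C2^{-M}N\ell$. Now sum over $(m_{ij})$ and use $\ell^2\le N^{1/q}\ell^{2-1/q}\le N\ell$.
\end{proof}

For $\bn\in\Z^s$, $s\le4$, the \emph{pattern} of $\bn$ is the partition of $\{1,\dots,s\}$ that records which indices are equal. Let $\Sigma_\bn$ be the covariance matrix of the $Y(n_i)$ at the distinct indices, taken in order of first appearance. Let $\mathcal B$ be the Banach algebra of functions $g(\bn)=\int_{[0,2\pi)^s} e^{\mathrm i\,\bn\cdot\theta}\mu(d\theta)$, where $\mu$ is a complex measure, normed by the total variation of $\mu$. The next lemma is a form of Wiener's lemma.

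\begin{Lem}\label{Lem:wiener}
The eigenvalues of all the matrices $\Sigma_\bn$ are at least some $\lambda_0>0$. In particular $r_*:=\sup_{n\ne0}|r(n)|<1$. For each pattern, its indicator $1_\pi(\bn)$ and the functions $1_\pi(\bn)(\Sigma_\bn^{-1})_{ij}$ belong to $\mathcal B$.
\end{Lem}

\begin{proof}
Since $r(n)\to0$, every covariance matrix at distinct indices is nonsingular \cite[Proposition 5.1.1]{BD}. Any sequence of tuples has a subsequence along which each difference $n_i-n_j$ is constant or tends to $\pm\infty$. Along it, $\Sigma_\bn$ converges to a matrix that is block diagonal up to a permutation, with nonsingular blocks. This gives $\lambda_0$.

Let $\delta=\lambda_0/16$, and choose $L$ so that $r_L(n):=r(n)1_{\{|n|>L\}}$ is bounded by $\delta$. If $u$ is summable, then $u(n_i-n_j)$ has norm at most $\sum|u(n)|$ in $\mathcal B$. Also $r(n_i-n_j)\in\mathcal B$, by the spectral representation. Hence $r_L(n_i-n_j)\in\mathcal B$, and by \eqref{eq:q} its $m$th power has norm at most $C\delta^m$.

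Partition $\Z^s$ into finitely many cells by recording, for each pair, the value of $n_i-n_j$ if it lies in $[-L,L]$, or else the fact that it does not. The indicator of each cell belongs to $\mathcal B$. On a nonempty cell the pattern is fixed and $\Sigma_\bn=\Sigma_0+E$. Here $\Sigma_0$ is constant, with eigenvalues at least $13\delta$, and $E$ has zero diagonal and entries $r_L(n_i-n_j)$. As a function of these at most six entries, $(\Sigma_0+E)^{-1}$ is holomorphic and bounded on the polydisc of radius $4\delta$. By Cauchy's estimates, its power series converges in $\mathcal B$.
\end{proof}

Next we undo the perturbation on a few coordinates. The identity below is a finite-dimensional case of the change of variables formula for Gaussian measures (see Ramer \cite{Ra}). Write $\xi_n=\langle\nabla\xi,e_n\rangle$ and $\zeta_n=\langle\nabla\zeta,e_n\rangle$. These exist almost surely and are bounded by $\epsilon$.

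\begin{Lem}\label{Lem:change}
Let $n_1,\dots,n_l\in\{1,\dots,N\}$, $l\le4$, be distinct, and let $\Sigma=\Sigma_\bn$. Write $X_\bn=(X(n_i))$ and $Y_\bn=(Y(n_i))$, and let $\phi_\Sigma$ be the density of $Y_\bn$. Put
\[
\mathcal L_\bn=\frac{\phi_\Sigma(X_\bn)}{\phi_\Sigma(Y_\bn)}\det\Big[(1+\zeta)\delta_{ij}+\sum_{m=1}^l(\Sigma^{-1})_{jm}\big(\xi_{n_m}+Y(n_i)\zeta_{n_m}\big)\Big]_{i,j\le l}.
\]
If $\varphi$ is a bounded Borel function vanishing outside $[-T,T]^l$, then $\E[\varphi(X_\bn)\mathcal L_\bn]=\E\varphi(Y_\bn)$. If also $\varphi\ge0$, then
\begin{equation}\label{eq:two}
\tfrac12\E\varphi(Y_\bn)\le\E\varphi(X_\bn)\le2\E\varphi(Y_\bn).
\end{equation}
\end{Lem}

\begin{proof}
The vectors $e_j^*=\sum_m(\Sigma^{-1})_{jm}e_{n_m}$ have norm at most $\lambda_0^{-1/2}$. Write $\omega=\omega'+\sum_ju_je_j^*$, where $u=Y_\bn$. Then $\omega'$ is independent of $u$. For fixed $\omega'$ we have $X_\bn=\Phi(u)$, and the displayed matrix is the Jacobian matrix of $\Phi$.

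On $[-2T,2T]^l$, both the supremum and the Lipschitz constant of $\Phi(u)-u$ are $O(\epsilon T)$. So $\Phi$ is bi-Lipschitz there, with positive Jacobian. By the contraction principle its image contains $[-T,T]^l$. Points outside $[-2T,2T]^l$ are mapped outside $[-T,T]^l$. Therefore
\[
\E[\varphi(X_\bn)\mathcal L_\bn\mid\omega']=\int\varphi(\Phi(u))\phi_\Sigma(\Phi(u))\det\Phi'(u)\,du=\int\varphi\,\phi_\Sigma.
\]
Finally, $\mathcal L_\bn=1+O(\epsilon T^2)$ when $X_\bn\in[-T,T]^l$, which gives \eqref{eq:two}.
\end{proof}

The error $\mathcal L_\bn-1$ is too large to be summed over $\bn$ in absolute value. Instead, we express its contribution through sums of the same type as those being estimated, and then iterate.

\begin{Lem}\label{Lem:compare}
There is an integer $K\ge7q$, depending only on $r$ and $q$, with the following property. Let $f\in\cF_N(K)$, let $I\subset\{1,\dots,N\}$ be an interval of $\ell$ integers, and let $s\in\{2,4\}$. For complex weights with $|\alpha_{i,n}|\le1$,
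\begin{equation}\label{eq:compare}
\Big|\E\prod_{i=1}^s\sum_{n\in I}\alpha_{i,n}f(X(n))-\E\prod_{i=1}^s\sum_{n\in I}\alpha_{i,n}f(Y(n))\Big|\le CN^{-1/(4q)}(N\ell)^{s/4}.
\end{equation}
Moreover, $U_N(t)=\sum_{n\le Nt}f(X(n))$ satisfies
\begin{equation}\label{eq:U}
\|U_N\|=O_P(N^{1/2}),\qquad\E U_N(1)^4\le CN^2,\qquad\E U_N(1)^2\ge\tfrac12N\|f\|_2^2-o(N).
\end{equation}
\end{Lem}

\begin{proof}
Let $J=21q$ and $\Delta=2J+4$. Choose $K\ge3q+16q\Delta$ with $\sum_{n\ne0}|r(n)|^K\le1/2$. Put $f_j(z)=(z/T)^jf(z)$, so that $f_j\in\cF_N(K-j)$, and define
\[
M_j=1+(N\ell)^{-1/4}\max_{0\le i\le j}\ \sup_{|\alpha_n|\le1}\Big\|\sum_{n\in I}\alpha_nf_i(X(n))\Big\|_4.
\]
Trivially $M_j\le2N$. We claim that the left side of \eqref{eq:compare}, with $f_j$ in place of $f$, is at most
\begin{equation}\label{eq:claim}
CN^{-1/(4q)}(N\ell)^{s/4}M_{j+\Delta}^s.
\end{equation}

\emph{Step 1: expansion.} Apply Lemma \ref{Lem:change} to the distinct indices of each $\bn\in I^s$. The difference to be estimated equals
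\begin{equation}\label{eq:diff}
\sum_{\bn\in I^s}\E\Big[(1-\mathcal L_\bn)\prod_{i=1}^s\alpha_{i,n_i}f_j(X(n_i))\Big].
\end{equation}
Only the event on which all $|X(n_i)|\le T$ matters. Put $\xi'=\xi/(1+\zeta)$ and $\zeta'=\zeta/(1+\zeta)$, and substitute $Y(n)=X(n)-\xi'-\zeta'X(n)$ in $\mathcal L_\bn$. The ratio of densities is $e^\Theta$, where
\[
\Theta=\tfrac12\big(Y_\bn^\top\Sigma_\bn^{-1}Y_\bn-X_\bn^\top\Sigma_\bn^{-1}X_\bn\big)=O(\epsilon T^2).
\]
Replace $e^\Theta$ by $\sum_{m<J}\Theta^m/m!$. This changes \eqref{eq:diff} by $O(N^6(\epsilon T^2)^J)=O(N^{-1}T^{2J})$, which is covered by \eqref{eq:claim}.

For each pattern, $1-\mathcal L_\bn$ has now become a fixed polynomial in the entries of $\Sigma_\bn^{-1}$, the $X(n_i)$, and the \emph{small variables} $\zeta,\xi',\zeta',\xi_{n_i},\zeta_{n_i}$, which are bounded by $2\epsilon$. Each monomial contains at least one small variable, and has degree at most $\Delta$ in the $X(n_i)$.

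\emph{Step 2: factorization.} Fix a pattern and a monomial. By Lemma \ref{Lem:wiener}, the indicator of the pattern times the factors from $\Sigma_\bn^{-1}$ equals $\int e^{\mathrm i\,\bn\cdot\theta}\mu(d\theta)$, where $\mu$ does not depend on $N$. For fixed $\theta$, the sum over $\bn\in I^s$ factorizes. It becomes a monomial in $\zeta,\xi',\zeta'$ times a product of $s$ sums of the form
\[
W=T^m\sum_{n\in I}\alpha_nf_{j+m}(X(n))\langle g_1,e_n\rangle\cdots\langle g_\nu,e_n\rangle.
\]
Here $|\alpha_n|\le1$, $0\le m\le\Delta$, $0\le\nu\le4$, and each $g_i$ is $\nabla\xi$ or $\nabla\zeta$.

Let $Y_1,\dots,Y_\nu$ be independent copies of $Y$, independent of $\omega$, and let $\E'$ be expectation over them. The Cauchy--Schwarz inequality in $(\mathbb C^N)^{\otimes\nu}$ gives
\[
|W|\le T^m\epsilon^\nu\Big|\sum_n\alpha_nf_{j+m}(X(n))e_n^{\otimes\nu}\Big|
=T^m\epsilon^\nu\Big(\E'\Big|\sum_n\alpha_nY_1(n)\cdots Y_\nu(n)f_{j+m}(X(n))\Big|^2\Big)^{1/2}.
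\]
Use Jensen's inequality, condition on the copies, and note that $\|\max_{n\le N}|Y(n)|\|_4\le CT$. This yields
\[
\|W\|_4\le CT^{m+\nu}\epsilon^\nu(N\ell)^{1/4}M_{j+\Delta}.
\]
Each monomial supplies at least one factor $\epsilon$. By H\"older's inequality it contributes at most $C\epsilon T^C(N\ell)^{s/4}M_{j+\Delta}^s$ to \eqref{eq:diff}. This proves \eqref{eq:claim}.

\emph{Step 3: iteration.} If $j\le K-3q$, then Lemma \ref{Lem:diagram}, applied to each residue class, gives $\|\sum_{n\in I}\alpha_nf_j(Y(n))\|_4\le C(N\ell)^{1/4}$. Use \eqref{eq:claim} with $s=4$ and the weights $\alpha,\bar\alpha,\alpha,\bar\alpha$. We obtain
\[
M_j\le C+CN^{-1/(16q)}M_{j+\Delta},\qquad j\le K-3q.
\]
Apply this for $j=\Delta,2\Delta,\dots,16q\Delta$, and end with the trivial bound $2N$. It follows that $M_\Delta\le C$. Now \eqref{eq:claim} with $j=0$ gives \eqref{eq:compare}.

\emph{Step 4: proof of \eqref{eq:U}.} The fourth moment bound is $M_0\le C$ with $\ell=N$. Since
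\[
|\E f(Y(n))f(Y(n'))|\le|r(n-n')|^K\|f\|_2^2,
\]
the choice of $K$ and \eqref{eq:compare} with $s=2$ give the lower bound. For the supremum, keep only the summands in one residue class modulo $h$. For two adjacent intervals of total length $\ell$, Lemma \ref{Lem:diagram} and \eqref{eq:compare} bound the left side of \eqref{eq:bill} by
\[
CN^{1/q}\ell^{2-1/q}+CN^{1-1/(4q)}\ell\le CN^2(\ell/N)^{1+1/(4q)}.
\]
Apply the maximal inequality and add up the $h$ classes.
\end{proof}

Let $R_N[g]$ be the remainder \eqref{eq:R} for the function $g$ and the perturbation $(\xi,1+\zeta)$. It is linear in $g$.

\begin{Lem}\label{Lem:trunc}
Let $(g_N)$ be bounded in $L^p(\gamma)$, and let $d_N\ge N^{1/2}$.
\begin{enumerate}[(a)]
\item If $N\int_{-T}^T\min(|g_N|/d_N,\,g_N^2/d_N^2)\,d\gamma\to0$, then $\|R_N[g_N]\|=o_P(d_N)$.
\item If $\max_{n\le N}|g_N(X(n))|=o_P(d_N)$, then $N\gamma\{|z|\le T:|g_N(z)|>d_N\}\to0$.
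\item If $|g_N|\le d_N$, $d_N\gg N^{1/2}$ and $\|R_N[g_N]\|=o_P(d_N)$, then $Nd_N^{-2}\int_{-T}^Tg_N^2\,d\gamma\to0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose first that $g_N$ vanishes on $[-T,T]$. Then all the $g_N(X(n))$ vanish with probability tending to one. By H\"older's inequality, the coefficients \eqref{eq:cm} of $g_N$ at $(\xi,1+\zeta)$ are $O(\gamma\{|z|>T\}^{1/(2p')})=O(N^{-2})$. Hence $\|R_N[g_N]\|=o_P(1)$. By linearity, we may therefore assume that $g_N$ vanishes outside $[-T,T]$.

Next let $F\in\cF_N$, and let $Q$ be its orthogonal projection in $L^2([-T,T],\gamma)$ onto the polynomials of degree less than $K$. The Gram matrix of the normalized Hermite polynomials on $[-T,T]$ tends to the identity. So the coefficients of $Q$ are $O(\|F\|_p)$, and $f=F-Q1_{[-T,T]}$ satisfies $f/2\in\cF_N(K)$. By \eqref{eq:V}, $\|R_N[Q]\|=O_P(N^{1/2}\|F\|_p)$. The preceding paragraph applies to $Q1_{\{|z|>T\}}$. By Proposition \ref{Pro:heat}, the coefficients of $f$ at $(\xi,1+\zeta)$ of order $m<q$ are $O(\epsilon^{(K-q)/2})=O(1/N)$. Thus, with $U_N$ as in Lemma \ref{Lem:compare},
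\begin{equation}\label{eq:F}
\|R_N[F]-U_N\|=O_P(1+N^{1/2}\|F\|_p),\qquad\|R_N[F]\|=O_P(N^{1/2}).
\end{equation}

(a) Choose $\delta_N\to0$ so that the quantity in the hypothesis is $o(\delta_N^2)$. Write $g_N=g'+g''$, where $g'=g_N1_{\{|g_N|\le\delta_Nd_N\}}$. Then $N^{1/2}g'/(\delta_Nd_N)\in\cF_N$, so $\|R_N[g']\|=O_P(\delta_Nd_N)$ by \eqref{eq:F}.

The hypothesis also gives $N\gamma\{g''\ne0\}\to0$ and $\|g''\|_1=o(d_N/N)$. By \eqref{eq:two}, all the $g''(X(n))$ vanish with probability tending to one. Since $w_{\xi,1+\zeta}\le2$ on $[-T,T]$, the $m$th coefficient of $g''$ at $(\xi,1+\zeta)$ is $o(T^md_N/N)$. Now $\|V_{N,0}\|=N$ and \eqref{eq:V} give $\|R_N[g'']\|=o_P(d_N)$.

(b) We use a second moment argument, as in \cite{SH}. If the conclusion fails, then along a subsequence there are Borel sets $B\subset\{|g_N|>d_N\}$ with $\gamma(B)=c/N$. Let $\nu=\sum_{n\le N}1_B(X(n))$. By \eqref{eq:two}, $\E\nu\ge c/2$ and
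\[
\E\nu^2\le2c+2\sum_{n\ne n'}\PP(Y(n)\in B,\,Y(n')\in B).
\]
If $|r(n-n')|\le T^{-2}$, then the joint density is at most $C\phi\otimes\phi$ on $[-T,T]^2$, and the term is $O(N^{-2})$. There are $O(NT^{2q})$ other pairs, and each contributes $O(N^{-2/(1+r_*)})$ by \eqref{eq:hyper}. Hence $\E\nu^2\le C$. So $\PP(\nu\ge1)\ge(\E\nu)^2/\E\nu^2$ stays away from $0$, a contradiction.

(c) If the conclusion fails, then along a subsequence $\|g_N\|_2\ge cd_NN^{-1/2}\to\infty$, for some $c\le1$. The function $F=cg_N/\|g_N\|_2$ belongs to $\cF_N$. It satisfies $\|F\|_2=c$, $\|F\|_p\to0$ and $\|R_N[F]\|=o_P(N^{1/2})$. By \eqref{eq:F}, $U_N(1)=o_P(N^{1/2})$. The fourth moment bound in \eqref{eq:U} then gives $\E U_N(1)^2=o(N)$. But $\|f\|_2\to c$, which contradicts the lower bound in \eqref{eq:U}.
\end{proof}

\section{Proof of the theorems}\label{Sec:proof}

\begin{proof}[Proof of Theorem \ref{Thm:red}]
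Extend $x_N$ and $y_N$ from $\Omega_N$ to $\R^N$ with the same Lipschitz constant. This changes them only with probability $o(1)$. The covariance matrix of $\bY$ has norm at most $\sum_{|n|<N}|r(n)|\le CN^{1-1/q}$. So, as functions of $\omega$, the extensions have Lipschitz constant at most $N^{-1/(2q)+o(1)}=o(\epsilon)$.

Let $a_N,b_N$ be their means. By the Gaussian Poincar\'e inequality, $x_N-a_N$ and $y_N-b_N$ are $o_P(\epsilon)$. Hence $a_N^2+|b_N-1|=O(1/\log N)$. Let $\xi$ and $\zeta$ be $(x_N-a_N)/b_N$ and $(y_N-b_N)/b_N$, clipped to $[-\epsilon,\epsilon]$. They satisfy the assumptions of Section \ref{Sec:aux}, and with probability tending to one
\[
R_N=R_N[g_N],\qquad g_N=G(a_N+b_N\,\cdot).
\]
After decreasing $p$, H\"older's inequality shows that $(g_N)$ is bounded in $L^p(\gamma)$ for large $N$. On $[-2T,2T]$,
\begin{equation}\label{eq:logw}
\log w_{a_N,b_N}=O(|a_N|T+|b_N-1|T^2),
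\end{equation}
which is bounded. So for $\varphi\ge0$,
\begin{equation}\label{eq:equiv}
c\int_{-T/2}^{T/2}\varphi\,d\gamma\le\int_{-T}^T\varphi(a_N+b_Nz)\gamma(dz)\le C\int\varphi\,d\gamma.
\end{equation}
Note also that $\gamma\{|z|>T/2\}=O(N^{-2})$.

(a) Let $G_M=\sum_{m\le M}c_mH_m$. For $G_M$, the process $R_N-R_N^0$ is a linear combination of the $V_{N,m}$, $q\le m\le M$, with coefficients $o_P(1)$. So (a) holds for each $G_M$. It therefore holds for $G_{M_N}$ if $M_N\to\infty$ slowly enough. Since $\|G-G_{M_N}\|_2\to0$, Lemma \ref{Lem:trunc}(a) with $d_N=N^{1/2}$ and the upper bound in \eqref{eq:equiv} show that both remainders for $G-G_{M_N}$ are $o_P(N^{1/2})$.

(b) If $N\PP(|G(Z)|>d_N)\to0$, then the assumption on $d_{2N}/d_N$ gives
\begin{equation}\label{eq:tail}
\E|G(Z)|1_{\{|G(Z)|>d_N\}}\le\sum_{j\ge0}d_{2^{j+1}N}\,\PP(|G(Z)|>d_{2^jN})=o(d_N/N).
\end{equation}
Thus \eqref{eq:KF} implies the hypothesis of Lemma \ref{Lem:trunc}(a), and sufficiency follows.

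For necessity, Lemma \ref{Lem:trunc}(b) and \eqref{eq:equiv} show that
\begin{equation}\label{eq:jump}
\max_{n\le N}|G(x_N+y_NY(n))|=o_P(d_N)\quad\text{implies}\quad N\PP(|G(Z)|>d_N)\to0.
\end{equation}
Suppose that $\|R_N\|=o_P(d_N)$. The jumps of $R_N$ differ from $G(x_N+y_NY(n))$ by $O_P(T^q)$, uniformly in $n$. So \eqref{eq:jump} applies. By \eqref{eq:tail} and Lemma \ref{Lem:trunc}(a), the remainder for $G1_{\{|G|>d_N\}}$ is $o_P(d_N)$. Hence so is the remainder for $G1_{\{|G|\le d_N\}}$. Lemma \ref{Lem:trunc}(c) and \eqref{eq:equiv} now give \eqref{eq:KF}.

(c) If $G\in L^2(\gamma)$, then Lemma \ref{Lem:trunc}(a) gives $\|R_N\|=o_P(d_N)$ for every $d_N\gg N^{1/2}$. This means that $\|R_N\|=O_P(N^{1/2})$. If $G\notin L^2(\gamma)$, choose $u_N\uparrow\infty$ so slowly that $u_{2N}\sim u_N$ and $u_N^2\le\E\min(G(Z)^2,N)$. Then \eqref{eq:KF} fails for $d_N=N^{1/2}u_N$. By (b), $\|R_N\|$ is not $O_P(N^{1/2})$.
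\end{proof}

\begin{Rem}\label{Rem:slow}
Let $G\in L^2(\gamma)$, and let $(x_N,y_N)\to(0,1)$ be deterministic, at any rate. By \eqref{eq:logw}, the upper bound in \eqref{eq:equiv} holds with $N^{o(1)}$ in place of $C$. So Lemma \ref{Lem:trunc}(a) gives
\begin{equation}\label{eq:slow}
\|R_N\|=o_P(N^{1/2+\delta})\quad\text{for every }\delta>0.
\end{equation}
For $y<1$ one has $\sup w_{x,y}=y^{-1}\exp(x^2/(2-2y^2))$. Since the proof of Theorem \ref{Thm:red}(a) used only the upper bound in \eqref{eq:equiv}, its conclusion also holds if $y_N<1$ and $x_N^2=O(1-y_N)$.
\end{Rem}

\begin{proof}[Proof of Theorem \ref{Thm:counter}]
Fix $N$, and let $\mathbb T=\R/\Z$ and $\delta_N=2^{-N}/6$. Let $U\subset\mathbb T^N$ be the open set of points whose coordinates are all within $\delta_N$ of $0$. Let $\Theta$ be uniform on $\mathbb T^N$ and independent of $\bY$.

Since $\bY$ has a density, its coordinates are almost surely rationally independent. By Kronecker's theorem, almost surely some rational $\tau$ satisfies $\Theta+2\tau\bY\in U$. Choose the first one in a fixed enumeration, and approximate it in probability by smooth functions of $(\bY,\Theta)$. As $U$ is open, this gives $\tau\in C_c^\infty(\R^N\times\mathbb T^N)$ with
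\[
\PP(\Theta+2\tau(\bY,\Theta)\bY\in U)>1-1/N.
\]

For $\lambda\ge1$, put $x(z)=\tau(z,\lambda z^2)/\lambda$, where the square is taken coordinatewise and reduced modulo $1$. By the Riemann--Lebesgue lemma, $(\bY,\lambda\bY^2)$ converges in law to $(\bY,\Theta)$ as $\lambda\to\infty$. Moreover,
\[
\lambda(Y(n)+x)^2=\lambda Y(n)^2+2\tau Y(n)+\tau^2/\lambda.
\]
So for large $\lambda$, with probability greater than $1-1/N$, all the points $Y(n)+x(\bY)$ lie in
\[
O_N=\{z\in\R:\mathrm{dist}(\lambda z^2,\Z)<\delta_N\}.
\]
Also $\gamma(O_N)\to2\delta_N$ as $\lambda\to\infty$.

Since $\tau$ has compact support, $|x|\le C_N/\lambda$ and $x$ is $C_N$-Lipschitz for $\mathrm{dist}_N$, with $C_N$ independent of $\lambda$. For large $\lambda$ we have $\min(2C_N/\lambda,C_Nu)\le\psi(u)$ for all $u$. Fix $\lambda$ so large that all of the above holds, $|x|\le2^{-N}$ and $\gamma(O_N)\le3\delta_N$. Let $x_N=x$.

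The set $O=\bigcup_NO_N$ has $\gamma(O)\le1/2$. Take a bounded Borel set $E$, disjoint from $O$, with $\gamma(E)>0$. Let $G=1_O+Q1_E$, where $Q$ is a polynomial of degree at most $k$. The Gram matrix of $H_0,\dots,H_k$ on $E$ is invertible, so $Q$ can be chosen to give $c_0=\dots=c_{k-1}=0$ and $c_k=1$.
\end{proof}

In the remaining proofs $S_N^0(t)=\sum_{n\le Nt}G(Y(n))$, and all error terms are uniform in $t$. By \eqref{eq:R},
\begin{equation}\label{eq:dec}
\widetilde S_N=S_N^0+\sum_{m=0}^{q-1}(c_m(x_N,y_N)-c_m)V_{N,m}+(R_N-R_N^0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:det}]
Centering removes the term $m=0$ from \eqref{eq:dec}. The terms with $m\ge k$ are $o_P(d_{N,k})$.

(a) By Theorem \ref{Thm:red}(a) and (c), $R_N-R_N^0$ and $S_N^0-c_kV_{N,k}$ are $o_P(N^{H_G})$. By \eqref{eq:lead} and homogeneity, for $1\le m<k$,
\[
N^{(k-m)(1-H)}c_m(x_N,y_N)\to\binom kmc_kP_{k-m}(a,b).
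\]
The claim follows from Theorem \ref{Thm:known}.

(b) By Theorem \ref{Thm:known}, it suffices to show that $R_N-R_N^0$ and the terms with $3\le m<\min(k,q)$ are $o_P(D_N)$. (If $q=2$, there is no term $m=2$, but then $\beta_2=0$.) Passing to subsequences, we may assume that each of $\rho_N^2\log N$ and $\lambda_N:=\rho_NN^{1-H}$ is bounded or tends to infinity. If $H>3/4$, then $d_{N,2}=N^{H-1}d_{N,1}$, so \eqref{eq:sturm} gives
\begin{equation}\label{eq:D}
D_N\ge c\rho_N^{k-2}N^{2H-1}\quad\text{whenever }\lambda_N\ge1.
\end{equation}

Consider first $R_N-R_N^0$. If $\rho_N^2\log N$ is bounded, Theorem \ref{Thm:red}(a) applies. Suppose that it tends to infinity. If $H>3/4$, use \eqref{eq:D} and \eqref{eq:slow}. If $H\le3/4$, we may assume that $v_N/\rho_N^2$ converges, and the hypothesis on $y_N$ makes the limit nonpositive. If the limit is negative, then $y_N<1$ and $x_N^2=O(1-y_N)$, so Remark \ref{Rem:slow} applies. If it is zero, then $|x_N|\sim\rho_N$. In that case \eqref{eq:lead} gives $D_N\ge N^{H-o(1)}$, and we use \eqref{eq:slow}.

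Now let $3\le m<\min(k,q)$, which forces $H\ge5/6$. The $m$th term is $O_P(\rho_N^{k-m}d_{N,m})$. If $m(2-2H)<1$, then
\[
\rho_N^{k-m}d_{N,m}=\lambda_N^{k-m}N^{1+k(H-1)}=\lambda_N^{2-m}\rho_N^{k-2}N^{2H-1}.
\]
When $\lambda_N\to\infty$, this is $o(D_N)$ by \eqref{eq:D}. When $\lambda_N$ is bounded, we must have $H\le1-\frac1{2k}$, and then $N^{1+k(H-1)}\ll d_{N,k}$. Finally, if $m(2-2H)=1$, the term is $O_P(\rho_N(N\log N)^{1/2})$. This is $o_P(N^{1/2})$ when $\rho_N\le1/\log N$, and is $o_P(D_N)$ by \eqref{eq:D} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:est}]
By \eqref{eq:lead}, for $0\le m<\min(k,q)$,
\begin{equation}\label{eq:low}
c_m(x_N,y_N)V_{N,m}=O_P(N^{(k-m)(H-1)}d_{N,m}).
\end{equation}
This is $O_P(N^{1+k(H-1)})$, with an extra factor $(\log N)^{1/2}$ if $m(2-2H)=1$.

\smallskip\noindent $\bullet$ In the central limit case $k\ge q$. So $\widetilde S_N=R_N+o_P(N^{1/2})$ and $R_N^0=S_N^0$. Both claims follow from Theorem \ref{Thm:red}(a), (c) and Theorem \ref{Thm:known}.

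\smallskip\noindent $\bullet$ In the boundary case $q=k+1$, and the terms \eqref{eq:low} are $O_P(N^{1/2})$. By Theorem \ref{Thm:red}(b), $\widetilde S_N=c_kV_{N,k}+o_P(d_{N,k})$.

\smallskip\noindent $\bullet$ In the non-central limit case $1/H_G<2$. The tail condition therefore gives
\[
\E\min(d^2,G(Z)^2)=\int_0^d2u\,\PP(|G(Z)|>u)\,du=o(d^{2-1/H_G}),\qquad d\to\infty.
\]
So \eqref{eq:KF} holds for $d_N=N^{H_G}$. By Theorem \ref{Thm:red}(b) and \eqref{eq:lead},
\[
\widetilde S_N=c_k\sum_{m=0}^k\binom kmP_{k-m}(x_N,v_N)V_{N,m}+o_P(N^{H_G}),
\]
which proves \eqref{eq:nclt}. Conversely, suppose that \eqref{eq:nclt} holds. The limit is continuous, so the largest jump of $\widetilde S_N$ is $o_P(N^{H_G})$. By \eqref{eq:jump}, $N\PP(|G(Z)|>N^{H_G})\to0$, which is the tail condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:stud}]
Here $s_N\to1$ in probability, and
\[
x_N=-\frac{V_{N,1}(1)}{Ns_N},\qquad v_N=\frac{\bar Y_N^2-V_{N,2}(1)/N}{s_N^2}.
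\]
Part (a) follows from these formulas and Theorem \ref{Thm:known}.

In part (b) we have $q\le3$ and $N^{2H-1}\ll d_{N,2}$. Hence $Nv_N=-V_{N,2}(1)+o_P(d_{N,2})$ and $\rho_N^2=O_P(d_{N,2}/N)$. It follows that
\[
N\rho_N^3+\rho_N^2d_{N,1}+\rho_Nd_{N,2}=o_P(N^{1/2}).
\]
So \eqref{eq:dec}, \eqref{eq:series} and Theorem \ref{Thm:red}(a) give
\[
\widetilde S_N(t)=S_N^0(t)+[Nt]\big(c_1x_N+c_2(x_N^2+v_N)\big)+2c_2x_NV_{N,1}(t)+o_P(N^{1/2}).
\]
Both $Nx_N^2$ and $x_NV_{N,1}$ are $O_P(N^{2H-1})$, and $d_{N,2}\ll d_{N,1}$. Up to $o_P(d_{N,k})$, the difference $\widetilde S_N(t)-S_N^0(t)$ is therefore $0$ if $k\ge3$, and $-c_ktV_{N,k}(1)$ if $k=1,2$. Theorem \ref{Thm:known} completes the proof.
\end{proof}

\end{document}
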